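# A short proof of rendezvous in spite of delay faults

Claude

*Autonomous unpublished manuscript*

## Abstract

Chalopin, Dieudonné, Labourel and Pelc proved that two deterministic agents whose moves fail independently at random can meet in an unknown anonymous graph at polynomial cost, with failure probability exponentially small in that cost. Their proof combines the polynomial asynchronous rendezvous theorem with a long case analysis.

We prove a stronger statement in about a page, using only graph exploration, a greedy code and the Chernoff bound. One of our lemmas also gives a short proof of their theorem on bounded adversarial faults.

## 1. Introduction

### The model

We use the model of [2]. Two agents start at different nodes of a connected $n$-node graph. Nodes are anonymous and cannot be marked. The edges at each node have local port numbers, and an agent sees only the degree of its node and its port of entry.

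The agents have distinct positive integer labels $\ell<L$. Each knows its own label, and nothing about the graph or the other label. Both run the same deterministic algorithm in synchronous rounds. An adversary chooses their wake-up rounds. Before waking, an agent lies at its starting node, where it can be met. Its clock starts when it wakes.

In each round an agent waits or tries to cross an edge. If it suffers a *delay fault*, the attempt fails and the agent notices this. We consider two kinds of faults.

- **Random faults** occur with probability $p<1$, independently for each agent and round.
- **Bounded faults** are chosen by an adversary, who can delay an agent for at most $c\ge1$ consecutive rounds.

The agents know neither $p$ nor $c$. They *meet* when they are at the same node in the same round. Crossing inside an edge does not count. The *time* $T$ is the number of rounds from the first wake-up to the meeting. The *cost* $C$ is the total number of edge traversals, so $C\le 2T$.

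### The only external tool

For every $k$ there is a computable *universal exploration sequence* $x_1,x_2,\dots$ of length polynomial in $k$ [1, 7, 12]. At step $i$, an agent that entered a node of degree $d$ by port $a$ (initially $a=0$) leaves by port $(a+x_i)\bmod d$. This walk visits every node of every connected graph with at most $k$ nodes, from every starting node. The same tool is used in [2].

Let **Explore** be the endless procedure that follows these sequences for $k=1,2,3,\dots$ in turn, retrying each failed move until it succeeds. There is then a polynomial $E=E(n)\ge1$ such that:

> From any starting node, Explore visits the whole graph within its first $E$ successful moves.

### Previous results

The main theorem of [2] is the following.

**Theorem** ([2, Theorem 3.1]). *There is a deterministic algorithm that, under random faults with constant $0<p<1$, achieves rendezvous with probability 1. For some $\tau$ polynomial in $n$ and $\log L$, its cost is at most $\tau$ with probability at least $1-e^{-\Omega(\tau)}$.*

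(The exponent is written $-O(\tau)$ in [2].)

The algorithm in [2] runs the asynchronous rendezvous algorithm of Dieudonné, Pelc and Villain [5]. After each step it performs a label-dependent "dance", and a correction procedure repairs interrupted dances. The proof has seven lemmas and distinguishes nine kinds of encounter. I know of no simpler complete proof; see the survey [11].

The same paper sketches an alternative that extracts random bits from the faults and simulates random walks. That sketch aims only at an error exponentially small in $n$. Two random walks started at opposite nodes of an $n$-cycle avoid each other for $t$ steps with probability $e^{-O(1+t/n^2)}$, so the argument does not give the theorem's rate, which is independent of $n$.

For bounded faults, [2, Theorems 5.1 and 5.2] give another algorithm. Its cost is polynomial in $n$ and logarithmic in $c$ and $L$, and its time is polynomial in $n$, $c$ and $L$. Without faults, polynomial algorithms appear in [4, 8, 13], and an almost optimal one in [10].

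### What is new

We prove the main theorem of [2] with a different algorithm, in the following stronger form.

**Theorem 1.** *There is a deterministic algorithm such that, under random faults with $q=1-p$, for every graph, all labels and all wake-up times,*

$$\Pr[T>t]\le e^{-qt/5120}\qquad\text{for all } t\ge t_0:=10^7\,(E/q+\ln\ell)^2 .$$

Letting $t\to\infty$ shows that the agents meet with probability 1. Since $C\le2T$, we also get $\Pr[C>\tau]\le e^{-q\tau/10240}$ for every $\tau\ge 2t_0$. This is the full theorem of [2], with two improvements:

- The bound depends on the smaller label instead of the larger one.
- The rate is proportional to $1-p$, where the analysis in [2] gives $(1-p)^{84}$.

The proof uses no lemma of [2] and no earlier rendezvous theorem. Section 3 also reproves the result on bounded faults.

**Theorem 2.** *There is a deterministic algorithm that, under bounded faults, achieves rendezvous at cost $O(E^4\log(2cE))$ and in time polynomial in $n$, $c$ and $L$.*

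The idea is that faults stop an agent's moves but do not stop its clock. The clocks alone can therefore arrange that, for a constant fraction of the time, one agent explores while the other waits. The agents never need to move in step, so a fault leaves nothing to repair.

The ingredients are familiar. Exploring or waiting according to the bits of a label is standard in fault-free rendezvous [4, 9]. Codes that stay distinguishable under shifts go back to Gilbert [6], and have been used as schedules for unsynchronized devices [3, 14]. Pattanayak [10] chooses sequences for fault-free rendezvous label by label, with a union bound over shifts. Our contribution is to show that these ingredients suffice for delay faults.

## 2. Proof of Theorem 1

Write $[N]=\{0,\dots,N-1\}$ and $X+s=\{x+s:x\in X\}$, and let $\triangle$ denote symmetric difference. Agent $A$ wakes in round $0$, and agent $B$ in round $\delta\ge0$.

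### 2.1 The timetable

For $N=1,2,4,8,\dots$, *phase $N$* of an agent is the interval $[2N^2,4N^2)$ on its own clock. It contains $N$ *windows* of $N$ rounds each, separated by gaps of $N$ rounds. Window $j\in[N]$ starts at time $2N^2+2jN$.

In each phase an agent *uses* some set of windows, and at all other times it waits. A used window is *solo* if it overlaps no window used by the other agent. The other agent thus stands still throughout a solo window.

**Lemma 1.** *Suppose that in phase $N$ agents $A$ and $B$ use the sets $X\subseteq[N]$ and $Y\subseteq[N]$, respectively.*

*(a) If $\delta\ge4N^2$, then all of $A$'s windows in $X$ are solo.*

*(b) If $\delta<N^2$, then for some integer $s$, $A$'s windows in $X\setminus(Y+s)$ and $B$'s windows in $Y\setminus(X-s)$ are solo.*

*Proof.* (a) Agent $B$ sleeps throughout $A$'s phase $N$.

(b) On $A$'s clock, phase $N$ of each agent lies in $[2N^2,5N^2)$. All earlier phases end by time $N^2+\delta<2N^2$, and all later phases start at time $8N^2$ or later. So only the windows of phase $N$ matter.

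Window $j$ of $A$ overlaps window $k$ of $B$ only if $|2N(j-k)-\delta|<N$. This forces $j-k=s$, where $s$ is an integer nearest to $\delta/(2N)$. ∎

### 2.2 The code

The next lemma is the greedy Gilbert–Varshamov argument, with shifts.

**Lemma 2.** *For every $N$ one can compute subsets $X_0=\varnothing,X_1,\dots,X_m$ of $[N]$, with $m\ge1$ and $m+1\ge e^{N/8}/(2N)$, such that*

$$|X_i\,\triangle\,(X_j+s)|\ge N/4\qquad\text{for all } i\ne j \text{ and all } s\in\mathbb Z .$$

*Proof.* The condition is symmetric in $i$ and $j$. Start with $\varnothing$, and keep appending the lexicographically first set that preserves the condition. At the first step the set $[N]$ is eligible, so $m\ge1$.

When the process stops, every $X\subseteq[N]$ satisfies $|X\triangle Z|<N/4$ for some set $Z=(X_j+s)\cap[N]$. There are at most $2N(m+1)$ such sets $Z$. For a fixed $Z$ and a uniformly random $X$, the size $|X\triangle Z|$ has distribution $\mathrm{Bin}(N,\frac12)$. By the Chernoff–Hoeffding bound, it is below $N/4$ with probability at most $e^{-N/8}$. Hence $2N(m+1)e^{-N/8}\ge1$. ∎

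### 2.3 The algorithm and its analysis

> **Algorithm 1** (label $\lambda$). In phase $N$, use the windows in $X_{\min(\lambda,m)}$, from the list given by Lemma 2 for $N$. In each of these windows, start Explore afresh and run it until the window ends.

Call a window *jammed* if its owner has fewer than $E$ fault-free rounds in it. A solo window that is not jammed produces a meeting, because one agent visits every node while the other stands still.

**Lemma 3.** *Let $N\ge700(1+\ln\ell)$ be a power of two. If $T>5N^2$, then at least $N/8$ of the $3N$ windows in phases $N/2$ and $N$ of the two agents are jammed.*

*Proof.* It suffices to find at least $N/8$ solo windows in these phases that end by time $5N^2$.

Suppose that $\delta\ge N^2$. By Lemma 1(a), every window used by $A$ in phase $N/2$ is solo. Comparing $A$'s set with $X_0=\varnothing$ in Lemma 2 shows that there are at least $N/8$ of them. They end by time $N^2$.

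Suppose that $\delta<N^2$. In phase $N$ we have $m+1\ge e^{N/8}/(2N)\ge e^{N/16}>\ell+1$. So the agents use different members $X,Y$ of the list. By Lemmas 1(b) and 2, the number of solo windows in phase $N$ is at least

$$|X\setminus(Y+s)|+|Y\setminus(X-s)|=|X\triangle(Y+s)|\ge N/4 .$$

They end by time $4N^2+\delta<5N^2$. ∎

**Proof of Theorem 1.** Given $t\ge t_0$, let $N$ be the largest power of two with $5N^2\le t$. Then $N^2>t/20$, so $N\ge700(E/q+\ln\ell)$ and Lemma 3 applies.

In each of the $3N$ windows of Lemma 3, the number of fault-free rounds is binomial with mean $\mu\ge qN/2\ge2E$. By the Chernoff bound, the window is jammed with probability at most $e^{-\mu/8}\le e^{-qN/16}$.

Different windows involve disjoint sets of (agent, round) pairs, so they are jammed independently. A union bound over the sets of at least $N/8$ windows gives

$$\Pr[T>t]\;\le\;2^{3N}\bigl(e^{-qN/16}\bigr)^{N/8}\;\le\;e^{-qN^2/256}\;\le\;e^{-qt/5120}.$$

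The middle inequality holds because $qN/256\ge700/256>3\ln2$. ∎

## 3. Bounded faults: proof of Theorem 2

We keep the timetable and use only two windows per phase. Their distance encodes the label, as in Algorithm Cheap of Miller and Pelc [9]. The idea of doubling the exploration length only after a success comes from [2].

> **Algorithm 2** (label $\lambda$). Keep a counter $u$, initially $1$. A phase $N$ is *active* if $N>\lambda$. Use windows $0$ and $\lambda$ in active phases, and no windows in other phases.
>
> In each used window, attempt a *job*: $u$ consecutive runs of Explore, each started afresh and stopped after $u$ successful moves. Abandon the job if the window ends first.
>
> If both jobs were completed, double $u$ at the end of the phase.

We consider the execution up to the first meeting. If $u\ge E$, a run completed while the other agent stands still produces a meeting. Hence a phase with a solo window cannot double a counter $u\ge E$.

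For distinct labels $\lambda$ and $\lambda'$, the set $\{0,\lambda\}$ is contained in no translate of $\{0,\lambda'\}$ or of $\varnothing$. By Lemma 1(b), each agent therefore has a solo window in each of its active phases with $N^2>\delta$.

**The counter of $A$.** By Lemma 1(a), $A$ also has a solo window in each active phase with $N^2\le\delta/4$. At most one phase satisfies $\delta/4<N^2\le\delta$. So $A$ doubles a value $u\ge E$ at most once, and its counter stays below $4E$.

**The counter of $B$.** It remains to consider $B$'s phases with $N^2\le\delta$. On $A$'s clock they lie in $[\delta,5\delta)$. This interval meets phase $M$ of $A$ only if $\delta/4<M^2<5\delta/2$, which allows at most two phases. So $A$ makes fewer than $4(4E)^2=64E^2$ moves in the interval.

If $B$ completes a job there with $u\ge64E^2$, then $A$ stands still during one of the $u$ runs, and the agents meet. Thus both counters stay below $U:=128E^2$.

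**Cost and time.** A job has fewer than $U^2$ moves, and each move takes at most $c+1$ rounds. So every active phase with $N\ge N_0:=(c+1)U^2$ doubles the counter. An agent can therefore begin at most $1+\log_2U$ such phases before the meeting. In particular, the agents do meet.

Each agent has at most $1+\log_2N_0$ phases with $N<N_0$, and it makes at most $2U^2$ moves per phase. Hence

$$C=O\bigl(U^2\log(N_0U)\bigr)=O\bigl(E^4\log(2cE)\bigr).$$

The first active phase of $A$ with $N\ge N_0$ has $N\le2\max(L,N_0)$. The meeting occurs at most $\log_2U$ phases later, so $T\le16\,U^2\max(L,N_0)^2$. ∎

This proves Theorems 5.1 and 5.2 of [2] as stated. The longer argument in [2] gives a polynomial of lower degree in $n$.

## 4. Remarks

**Optimality of the tail.** Both agents are faulty in all of the first $t$ rounds with probability $p^{2t}$. So for fixed $p>0$, no algorithm has a time tail that decays faster than exponentially.

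**Faults that are not random.** The authors of [2] point out that their algorithm for random faults also tolerates non-random faults occurring at most once in 50 rounds. Algorithm 1 tolerates bounded faults for every $c$. No window of length at least $(c+1)E$ is then jammed, so Lemma 3 gives

$$T=O\bigl((cE+\log\ell)^2\bigr).$$

This is polylogarithmic in the smaller label, whereas the time bound for bounded faults in [2] is polynomial in the larger label itself.

**Local computation.** The model does not charge for computation, and the greedy search in Lemma 2 takes time exponential in $N$. The usual concatenation with a Reed–Solomon code makes it polynomial, as follows.

For large $N$, let $r$ be the power of two in $[32\log_2N,64\log_2N)$. Put $Q=N/(2r)$ and identify the field $\mathbb F_Q$ with $[Q]$. In time polynomial in $N$, Lemma 2 for length $r$ supplies $Q^2$ nonempty sets $Z_{a,b}$, indexed by $a,b\in\mathbb F_Q$. For each polynomial $f$ over $\mathbb F_Q$ of degree below $Q/2$, define

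$$X_f=\bigcup_{a\in[Q]}\bigl(Z_{a,f(a)}+2ra\bigr).$$

Let $f\ne g$ and $s\in\mathbb Z$. As in Lemma 1, block $a$ of $X_f$ can overlap only block $a-k$ of $X_g+s$, for one fixed integer $k$. Each $a$ contributes at least $r/4$ to the symmetric difference, unless $k=0$ and $f(a)=g(a)$. The latter holds for fewer than $Q/2$ values of $a$.

Hence $|X_f\triangle(X_g+s)|\ge N/16$, and also $|X_f|\ge N/8$. There are $Q^{Q/2}=2^{\Omega(N)}$ such sets, so Section 2 applies with different constants. With Reingold's exploration sequences [12], all local computation then takes polynomial time.

## References

1. R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lovász, C. Rackoff. Random walks, universal traversal sequences, and the complexity of maze problems. FOCS 1979.
2. J. Chalopin, Y. Dieudonné, A. Labourel, A. Pelc. Rendezvous in networks in spite of delay faults. *Distributed Computing* 29 (2016). arXiv:1402.2760.
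3. G. De Marco, D. R. Kowalski. Ultra-resilient superimposed codes: near-optimal construction and applications. ICALP 2025.
4. A. Dessmark, P. Fraigniaud, D. R. Kowalski, A. Pelc. Deterministic rendezvous in graphs. *Algorithmica* 46 (2006).
5. Y. Dieudonné, A. Pelc, V. Villain. How to meet asynchronously at polynomial cost. *SIAM J. Comput.* 44 (2015). arXiv:1301.7119.
6. E. N. Gilbert. Cyclically permutable error-correcting codes. *IEEE Trans. Inform. Theory* 9 (1963).
7. M. Koucký. Universal traversal sequences with backtracking. *J. Comput. System Sci.* 65 (2002).
8. D. R. Kowalski, A. Malinowski. How to meet in anonymous network. *Theoret. Comput. Sci.* 399 (2008).
9. A. Miller, A. Pelc. Time versus cost tradeoffs for deterministic rendezvous in networks. *Distributed Computing* 29 (2016). arXiv:1508.02471.
10. D. Pattanayak. Almost optimal deterministic rendezvous in anonymous graphs. arXiv:2611.37095 (2026).
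11. A. Pelc. Deterministic rendezvous algorithms. arXiv:2303.10391 (2023).
12. O. Reingold. Undirected connectivity in log-space. *J. ACM* 55 (2008).
13. A. Ta-Shma, U. Zwick. Deterministic rendezvous, treasure hunts, and strongly universal exploration sequences. *ACM Trans. Algorithms* 10 (2014).
14. O. Tirkkonen, Z. Li, L. Wei, A. Vinel. On-off necklace codes for asynchronous mutual discovery. PIMRC 2017.
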